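\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\thispagestyle{empty}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{0.5in}
\begin{center}
{\LARGE \bf Neutrino Mass, Dark Matter, and Baryogenesis\\
from Two Singlet Fermions at $10^6$ GeV\\}
\vspace{1.5in}
\end{center}
\begin{abstract}
In the scotogenic model with only two singlet fermions, leptogenesis is
thought to need singlet masses above $10^{10}$ GeV, unless they are nearly
degenerate.  It is shown that $10^6$ GeV is enough, with masses 20 to 50
percent apart and with no additional field or interaction.  The thermal masses
of the two singlets cross while they are being produced.  This creates lepton
flavor asymmetries, part of which is stored in right-handed electrons and
escapes washout.  The baryon asymmetry is obtained analytically.  The
mechanism requires normal neutrino mass ordering and a splitting of order
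1 GeV between the neutral dark scalars.
\end{abstract}

\newpage
\baselineskip 24pt

Neutrino mass, dark matter, and the baryon asymmetry of the Universe all call
for physics beyond the standard model (SM).  Ma proposed \cite{ma1,ma2} that
one Yukawa term accounts for the three of them, and estimated that the singlet
fermions involved could be as light as $2.5 \times 10^7$ GeV.  Later work
found that this estimate fails if the model contains only the two singlets
which neutrino masses require: the bound is then $10^{10}$ GeV \cite{hps}.
This note shows that the same term has a second way of making baryons, which
lowers the mass scale of the minimal model by four orders of magnitude.

The model adds to the SM a scalar doublet $(\eta^+,\eta^0)$ and singlet
fermions $N_i$ with Majorana masses $M_i$, all odd under an exact $Z_2$.
They interact through
\begin{equation}
{\cal L}_Y = h_{\alpha i} (\nu_\alpha \eta^0 - l_\alpha \eta^+) N_i + H.c.
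\label{LY}
\end{equation}
The term $(\lambda_5/2)(\Phi^\dagger \eta)^2 + H.c.$ in the potential splits
the real and imaginary parts of $\eta^0$ by $m_R^2 - m_I^2 = 2 \lambda_5 v^2$,
where $v = 174$ GeV.  The lighter one is the dark matter \cite{bhr,hllr}.
For $\lambda_5 > 0$ and $M_i \gg m_\eta \simeq m_{R,I}$, the one-loop neutrino
mass matrix, normalized as in Refs.~\cite{hps,racker}, is
\begin{equation}
({\cal M}_\nu)_{\alpha \beta} = \sum_i \frac{h_{\alpha i} h_{\beta i}}{c_i},
\qquad
c_i = \frac{16 \pi^2 M_i}{\lambda_5 v^2 \, [\ln (M_i^2/m_\eta^2) - 1]}.
\label{mnu}
\end{equation}

The loop factor makes $h$ larger than in the canonical seesaw.  It raises the
$CP$ asymmetry of $N_1$ decay \cite{fy,di}, but it raises the washout by the
same amount.  This is why Hugle, Platscher, and Schmitz \cite{hps} obtain
$M_1 \gtrsim 10^{10}$ GeV for two singlets.  They take $M_2 \gtrsim 3 M_1$, but a
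moderately smaller ratio changes little: the loop function in their Eq.~(26)
grows only from about 1.5 to 3.7 at $M_2 = 1.2 M_1$.  The known ways to a
low scale need something more.  One is a close degeneracy \cite{ks}.
Another is a rolling Majoron field \cite{dls}.  A third is an extra singlet,
whose mass may be a few TeV \cite{hps,racker}; in those examples it contributes
$10^{-11}$ eV or less to neutrino masses, so it is there for baryogenesis alone.

The mechanism below uses three known ideas.  First, oscillations of
relativistic singlets create lepton flavor asymmetries \cite{ars}.  Second,
these can be enhanced by a crossing of thermal masses \cite{abada}.  Third,
the right-handed electron $e_R$ keeps its charge down to $T \sim 10^5$ GeV
\cite{cdeo}, and lepton-number violation turns this charge into $B-L$, as in
wash-in leptogenesis \cite{washin}.  In that scenario the charge is supplied by
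another sector; here it comes from Eq.~(\ref{LY}).  The closest earlier work
is that of Garbrecht \cite{garbrecht}, who applied oscillations to heavy
singlets in the canonical seesaw.  He used three singlets, tuned so that the
electron flavor is only weakly washed out, and included $e_R$ as a correction.
Protection of an early asymmetry by slow spectators has also been studied
at much higher masses \cite{spect}.  In the present case, all three flavors
are very strongly washed out, and the whole result is due to $e_R$.

Let $M_1 < M_2$, and let the neutrino masses be $m_1 = 0$, $m_2$, $m_3$.  Take
the mixing matrix $U$ to be real, with Dirac phase $\delta = \pi$.  Then
Eq.~(\ref{mnu}) is satisfied for any real $b$ by \cite{ci}
\begin{eqnarray}
h_{\alpha 1} &=& \sqrt{c_1} \, (\sqrt{m_3} \, U_{\alpha 3} \cosh b
+ i \sqrt{m_2} \, U_{\alpha 2} \sinh b), \nonumber \\
h_{\alpha 2} &=& \sqrt{c_2} \, (\sqrt{m_2} \, U_{\alpha 2} \cosh b
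- i \sqrt{m_3} \, U_{\alpha 3} \sinh b).
\label{CI}
\end{eqnarray}
Since $CP$ takes $b$ to $-b$, the baryon asymmetry is odd in $b$ and may have
either sign.  It will be calculated to first order in $b$.  To this order,
$G = h^\dagger h$ has the elements
\begin{equation}
G_{11} = c_1 m_3, \qquad G_{22} = c_2 m_2 \equiv r G_{11}, \qquad
G_{12} = -i \theta (G_{11} - G_{22}),
\end{equation}
where $\theta = b \sqrt{c_1 c_2} \, (m_2 + m_3)/(G_{11} - G_{22})$.  Because
$m_2/m_3 = 0.173$, the lighter singlet is the more strongly coupled, i.e.
$r < 1$, for all mass ratios considered here.

The Universe is taken to be radiation dominated, with expansion rate
$H = T^2/M_0$, where $M_0 = 6.9 \times 10^{17}$ GeV for $g_* = 114.25$.  It
starts with no singlets and no asymmetry of any kind.  Chemical potentials are
measured in units of $T$, and charge densities in units of $T^3/6$.  The value
of $\lambda_5$ found below is large enough to keep the chemical potentials of
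$\eta$ and $\Phi$ at a common value $\xi_\phi$.  Let $\xi_R$ be that of $e_R$,
let $\xi_l$ be the flavor matrix for the lepton doublets, and define
$\xi = \xi_l + \xi_\phi {\bf 1}$.

For $T \gg M_i$, the two helicities of $N_i$ carry opposite lepton number and
are described by $2 \times 2$ density matrices $\rho$ and $\bar\rho$.  The
standard kinetic equation \cite{ars,kin}, at fixed $k/T$, is
\begin{equation}
\dot\rho = -i \left[ \frac{M^2}{2k} + \frac{T^2}{8k} G, \, \rho \right]
- \frac{\gamma T}{2} \{ G, \rho - f \} + \gamma T f(1-f) \, h^\dagger \xi h,
\label{rho}
\end{equation}
where $f$ is the Fermi-Dirac distribution.  That for $\bar\rho$ follows from
$h \to h^*$ and $\xi \to -\xi^T$.  Define $A = (\rho - \bar\rho^T)/2$ and
$X = \int d^3k \, A \big/ \int d^3k \, f(1-f)$, so that the singlets carry the
lepton number ${\rm Tr}\, X$.  The singlets change the charge matrix $n$ of the
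lepton doublets at the rate
\begin{equation}
\dot n \supset \gamma T \left( h X h^\dagger
- \frac{1}{2} \{ h h^\dagger, \xi \} \right).
\label{n}
\end{equation}
The charged-lepton Yukawa couplings $y_\alpha$ give
\begin{equation}
\dot\xi_R = \gamma_R \, y_e^2 \, T \, (\xi_{ee} - 2 \xi_\phi - \xi_R), \qquad
\dot n_{\alpha \beta} \supset - \frac{\gamma_R T}{2} (y_\alpha^2 + y_\beta^2)
\, \xi_{\alpha \beta} \quad (\alpha \neq \beta).
\label{R}
\end{equation}
Flavor oscillations of the doublets are overdamped by gauge interactions
\cite{beneke} and may be omitted.

The two rate coefficients are known at leading order.  Let $s = 3g^2 + g'^2$,
and take $g = 0.57$, $g' = 0.40$, $y_t = 0.58$ for $T \sim 10^9$ GeV.  Gauge
scattering produces $N_i$ at the rate
$G_{ii} T^4 s (3.17 - \ln s)/1536 \pi = 7 \times 10^{-4} \, G_{ii} T^4$ per
unit volume \cite{bb}.  Collinear processes add a comparable amount, which
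depends on the thermal mass of the scalar.  Taking $4 \times 10^{-4}$ for these,
and dividing by the equilibrium density $0.183\, T^3$, gives $\gamma = 0.006$.
It will be seen that the precise value is unimportant.  For $e_R$,
Ref.~\cite{bs} gives
\begin{equation}
\gamma_R \simeq 1.4 \times \frac{6}{2048 \pi} \left[ 2.82 \, y_t^2
+ s (3.52 - \ln s) + 4 g'^2 (2.69 - \ln 4 g'^2) \right] = 0.0089,
\end{equation}
where the factor 1.4 accounts for the collinear processes.  With
$y_e \simeq 2.8 \times 10^{-6}$, the scale $T_e \equiv \gamma_R y_e^2 M_0$ is
$4.8 \times 10^4$ GeV.  With the couplings evaluated at $T \sim 10^5$ GeV, it
becomes $T'_e \simeq 5.6 \times 10^4$ GeV.

Consider first the singlets.  According to Eq.~(\ref{rho}), their energies
differ by
\begin{equation}
\omega = V \left( 1 - \frac{T_c^2}{T^2} \right), \qquad
V = \frac{(G_{11} - G_{22}) T^2}{8k}, \qquad
T_c^2 = \frac{4 (M_2^2 - M_1^2)}{G_{11} - G_{22}}.
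\end{equation}
The two levels cross at $T_c$, where $|\dot\omega| = 2HV$.  Let $u = T_c/T$, so
that $T dt = (M_0/T_c) \, du$.  At zeroth order in $\theta$, the populations are
$\rho_{ii} = f (1 - e^{-w_i u})$.  At the crossing they differ by $fD$, where
\begin{equation}
D = e^{-w_2} - e^{-w_1}, \qquad w_i = \frac{\gamma G_{ii} M_0}{T_c}.
\end{equation}
Here the loop factor in Eq.~(\ref{mnu}) is essential.  For
$M_i \sim 10^6$ GeV, the canonical seesaw has $w_1 \sim 10^{-4}$, and both
levels are empty when they cross.  In the present model,
$\lambda_5 \simeq 0.02$ gives $w_1 \simeq 2$ and $D \simeq 1/2$.

At first order in $\theta$, the coherence obeys
\begin{equation}
\dot\rho_{12} = -(i \omega + \Gamma) \rho_{12}
+ \theta V (\rho_{11} - \rho_{22}),
\label{coh}
\end{equation}
with $\Gamma = \gamma T (G_{11} + G_{22})/2$.  Two source terms have been
dropped, one proportional to $\gamma G_{12}$ and the other to $\gamma \xi$,
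where $\xi$ is itself of order $\theta$.  Both are smaller than the one kept by
the ratio of the damping rate to the thermal potential,
\begin{equation}
\kappa = \frac{8 \gamma}{\langle T/k \rangle} \simeq 0.1,
\end{equation}
where $\langle T/k \rangle = 0.456$.  This ratio is of order $g^2$ and is the
expansion parameter of the calculation.  Since
$H/V \simeq \kappa/(w_1 - w_2)$, the resonance is also short compared to the
Hubble time.  Across it, $\omega$ is linear in $t$ and the source is constant.
Measuring $t$ from the crossing,
\begin{equation}
\int dt \, {\rm Re} \, \rho_{12} = \theta V f D \; {\rm Re} \int dt
\int_0^\infty d\tau \, e^{-i \dot\omega (t - \tau/2) \tau - \Gamma \tau}
= \frac{\pi \theta V f D}{|\dot\omega|} = \frac{\pi \theta f D}{2H},
\label{res}
\end{equation}
independently of $\Gamma$.  Now $\bar\rho$ is obtained by $\theta \to -\theta$,
so $A_{12} = {\rm Re} \, \rho_{12}$.  Let a hat denote the integral over $u$.
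Using $\int d^3k \, f \big/ \int d^3k \, f(1-f) = 9 \zeta(3)/\pi^2$, the result
is
\begin{equation}
\sigma \equiv \hat X_{12} = \frac{9 \zeta(3)}{2 \pi} \, \theta D.
\label{sigma}
\end{equation}

Through Eq.~(\ref{n}), this coherence creates flavor asymmetries of order
$\theta$.  The same interactions erase them again, and they are gone by
$T \sim 10^7$ GeV.  In the meantime they feed $e_R$, and by Eq.~(\ref{R}) the
charge left there is
\begin{equation}
\xi_R^0 = \frac{T_e}{T_c} \, (\hat\xi_{ee} - 2 \hat\xi_\phi).
\label{stored}
\end{equation}
The integrals are needed only at zeroth order in $y_e^2$, and they can be found
without solving for the time evolution.  At that order, every asymmetry
vanishes both at the beginning and at the end of this period, and every rate is
proportional to $T$.  Integrating the diagonal part of Eq.~(\ref{rho}) and its
conjugate, together with Eqs.~(\ref{n}) and (\ref{R}), therefore gives the sum
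rules
\begin{eqnarray}
G_{ii} \hat X_{ii} &=& (h^T \hat\xi h)_{ii}, \label{sum1} \\
\left( 2 h \hat X h^T - \{ h h^T, \hat\xi \} \right)_{\alpha \beta} &=&
(1 - \delta_{\alpha \beta}) \, \frac{\gamma_R}{\gamma} \,
(y_\alpha^2 + y_\beta^2) \, \hat\xi_{\alpha \beta}. \label{sum2}
\end{eqnarray}
For $\alpha = \beta$, Eq.~(\ref{sum2}) is the balance of $B/3 - L_\alpha$, which
only the singlets can change.  Since $\hat X$ and $\hat\xi$ are already of first
order, $h$ is taken at $b = 0$, where it is real and $G$ is diagonal.  The
$\tau$ Yukawa coupling makes $\hat\xi_{e\tau}$ and $\hat\xi_{\mu\tau}$
negligible, but $\hat\xi_{e\mu}$ must be kept.

The sum rules are unchanged if the same multiple of the unit matrix is added to
$\hat X$ and $\hat\xi$.  Write
\begin{equation}
\hat X = \sigma \begin{pmatrix} a + d & 1 \\ 1 & a - d \end{pmatrix}, \qquad
\hat\xi = \sigma (a {\bf 1} + x).
\label{ansatz}
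\end{equation}
The sum of Eq.~(\ref{sum1}) over $i$ is equivalent to the trace of
Eq.~(\ref{sum2}).  There remain five linear equations for $d$, $x_{ee}$,
$x_{\mu\mu}$, $x_{\tau\tau}$, and $x_{e\mu}$.

The constant $a$ is fixed by the SM reactions.  By the same argument as above,
their equilibrium conditions hold for the integrated chemical potentials, even
for reactions which are still slow at $T_c$.  Let $\Sigma = {\rm Tr} \, \xi$.
Sphalerons give the quark doublets $\xi_q = -(\Sigma - 3 \xi_\phi)/9$.  The
Yukawa couplings give the right-handed quarks $\xi_q \pm \xi_\phi$, and give
$\mu_R$ and $\tau_R$ the values $\xi_{\alpha\alpha} - 2 \xi_\phi$.  Hypercharge
neutrality reads
\begin{equation}
(6 \xi_q + 9 \xi_\phi) - (\Sigma - 3 \xi_\phi)
- (\Sigma - \xi_{ee} - 4 \xi_\phi) - \xi_R + 4 \xi_\phi = 0,
\end{equation}
where the terms come from the quarks, the lepton doublets, $\mu_R$ and $\tau_R$,
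$e_R$, and the two scalar doublets.  Hence
\begin{eqnarray}
22 \, \xi_\phi &=& \frac{8}{3} \Sigma - \xi_{ee} + \xi_R, \label{phi} \\
B - L &=& -\frac{13}{3} \Sigma + \xi_{ee} + 14 \xi_\phi - \xi_R
~=~ -\frac{29}{11} \Sigma + \frac{4}{11} (\xi_{ee} - \xi_R), \label{BL}
\end{eqnarray}
where $B = 12 \xi_q$, and $L$ counts only the SM leptons.  While $T \gg M_i$,
the conserved charge is $B - L - {\rm Tr} \, X = 0$.  Integrating this with
$\xi_R = 0$ gives $a = (4 x_{ee} - 29 \, {\rm Tr} \, x)/105$, and
Eq.~(\ref{stored}) becomes
\begin{equation}
\xi_R^0 = \frac{T_e}{T_c} \, \sigma F, \qquad
F = \frac{16}{21} \, x_{ee} - \frac{12}{35} \, (x_{\mu\mu} + x_{\tau\tau}).
\label{F}
\end{equation}
The $u$ and $d$ Yukawa couplings actually equilibrate after this period.
Leaving them out replaces 22 by 19 in Eq.~(\ref{phi}), whose only effect on
Eq.~(\ref{F}) is to replace $12/35 = 0.343$ by $59/168 = 0.351$.

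At lower temperatures, the Majorana masses become effective and lepton number
is violated in equilibrium, so that $\xi = 0$.  This does not remove the stored
charge.  From Eqs.~(\ref{R}), (\ref{phi}), and (\ref{BL}),
\begin{equation}
B - L = -\frac{4}{11} \, \xi_R, \qquad
\xi_R = \xi_R^0 \, \exp \left( -\frac{12 \, T'_e}{11 \, T} \right).
\label{washin}
\end{equation}
With a single scalar doublet, the same algebra reproduces the known coefficient
$-3/10$ \cite{washin}.

Equation (\ref{washin}) holds until inverse decays stop acting on the electron
flavor, which is the most weakly coupled.  Let $z_i = M_i/T$ and
$k_i = |h_{ei}|^2 M_0/8 \pi M_i$.  Inverse decays change $B/3 - L_e$ by
$(6/\pi^2) \sum_i k_i z_i^3 K_1(z_i) \, \xi_{ee} \, dz_i$.  With
$\xi_{\mu\mu} = \xi_{\tau\tau} = 0$, the relations above give
$B/3 - L_e = -(217/99) \xi_{ee} - (28/33) \xi_R$.  This charge thus freezes at
the value $z_1 = z_f$ for which
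\begin{equation}
\frac{6}{\pi^2} \, \frac{99}{217} \sum_i k_i \int_{z_i}^\infty dz \, z^3 K_1(z)
\simeq 1.
\label{zf}
\end{equation}
The other two flavors stay coupled a little longer.  During that time,
$\delta \xi_{ee} = -(12/31) \, \delta \xi_R$, so
$\delta (B-L) = (16/31) \, \delta \xi_R$.  The further decay of $\xi_R$ therefore
\underline{increases} $|B-L|$, and it is conservative to ignore it.
Multiplying by the sphaleron factor $28/79$ \cite{ht} and dividing by the
entropy density, the baryon asymmetry is
\begin{eqnarray}
|Y_B| &=& \frac{28}{79} \cdot \frac{4}{11} \cdot \frac{15}{4 \pi^2 g_*} \,
|\xi_R^0| \, \exp \left( -\frac{12 \, T'_e z_f}{11 \, M_1} \right) \nonumber \\
&=& 7.4 \times 10^{-4} \, |\theta F| \, D \, \frac{T_e}{T_c} \,
\exp \left( -\frac{12 \, T'_e z_f}{11 \, M_1} \right).
\label{YB}
\end{eqnarray}
This is the main result.  The $CP$ asymmetry of $N_1$ decay does not appear, and
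the strength of the inverse decays enters only through $z_f \sim \ln k_1$.
Since $T_c \propto M_1^{2/3}$ at fixed $w_i$ and fixed mass ratio, $|Y_B/\theta|$
is largest near $M_1 = (18/11) z_f T'_e \simeq 10^6$ GeV.  The preferred singlet
mass is thus set by the electron Yukawa coupling.

As an example, let $m_3 = 0.050$ eV, $\sin^2 \theta_{12} = 0.307$,
$\sin^2 \theta_{13} = 0.022$, $\sin^2 \theta_{23} = 0.5$, and
\begin{equation}
M_1 = 10^6~{\rm GeV}, \quad M_2 = 1.2 M_1, \quad m_\eta = 600~{\rm GeV},
\quad \lambda_5 = 0.0235.
\label{example}
\end{equation}
Then $G_{11} = 8.0 \times 10^{-7}$, $r = 0.202$, $T_c = 1.66 \times 10^9$ GeV,
$w_1 = 2.0$, and $D = 0.53$.  The two columns of $h/\sqrt{G_{11}}$ are
$(-0.148, 0.699, 0.699)$ and $(0.246, 0.291, -0.239)$, and
$\gamma_R y_\mu^2/\gamma G_{11} = 0.64$ for $y_\mu = 5.9 \times 10^{-4}$.  The
sum rules become
\begin{eqnarray}
x_{ee} &=& -0.884 - 0.468 \, d + 0.387 \, x_{e\mu}, \nonumber \\
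x_{\mu\mu} &=& 0.709 + 0.705 \, d + 0.056 \, x_{e\mu}, \nonumber \\
x_{\tau\tau} &=& -0.611 + 0.792 \, d, \\
1.30 \, x_{e\mu} &=& 0.258 - 0.351 \, d + 0.032 \, (x_{ee} + x_{\mu\mu}),
\nonumber \\
d &=& 0.022 \, x_{ee} + 0.489 \, (x_{\mu\mu} + x_{\tau\tau})
- 0.207 \, x_{e\mu}. \nonumber
\end{eqnarray}
Their solution is $x_{ee} = -0.795$, $x_{\mu\mu} = 0.704$,
$x_{\tau\tau} = -0.629$, $x_{e\mu} = 0.203$, and $d = -0.023$, so that
$F = -0.63$.  The washout parameters are $k_1 \simeq 480$ and $k_2 \simeq 1100$,
for which Eq.~(\ref{zf}) gives $z_f \simeq 12$, and the exponential in
Eq.~(\ref{YB}) is 0.48.  Off-shell $\Delta L = 2$ scattering, with a rate of
order $(G_{11}/M_1)^2 T^3/\pi^3 \sim 10^{-3} H$ at $z_f$, causes no later
washout.  The outcome is
\begin{equation}
|Y_B| = 3.4 \times 10^{-9} \, |\theta|.
\end{equation}
The observed $Y_B = 8.7 \times 10^{-11}$ is obtained for $|\theta| = 0.025$,
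i.e. $|b| = 0.016$.  The singlet masses differ by more than $10^6$ times their
decay widths, and there is no cancellation in ${\cal M}_\nu$.

To see how much room there is, the terms of relative order $\theta^2/\kappa$
must be summed.  The commutator in Eq.~(\ref{rho}) gives
$\dot\rho_{11} = -2 \theta V \, {\rm Re} \, \rho_{12}$.  The integral in
Eq.~(\ref{res}) is therefore the population transferred at the crossing, divided
by $2 \theta V$.  For $\kappa \to 0$, the Landau-Zener formula \cite{lz} gives
this transfer as $f D (1 - e^{-p})$, with $p = \pi \theta^2 V/H$.  Hence
Eq.~(\ref{res}) is multiplied by $(1 - e^{-p})/p$.  This function is convex, so
its momentum average is at least its value at
\begin{equation}
\bar p = \frac{\pi \theta^2 (w_1 - w_2)}{\kappa}.
\end{equation}
In the example, $\bar p = 0.03$, which justifies the linear approximation.
The product $\theta (1 - e^{-\bar p})/\bar p$ is largest at $\bar p = 1.26$,
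where it equals $0.64 \, [\kappa/\pi (w_1 - w_2)]^{1/2}$.  Using this in place
of $|\theta|$ in Eq.~(\ref{YB}) gives the values $Y_B^{max}$ in Table 1.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$M_1$ (GeV) & $M_2/M_1$ & $\lambda_5$ & $T_c$ ($10^9$ GeV) & $D$ & $|F|$ &
$10^{9} |Y_B/\theta|$ & $10^{10} Y_B^{max}$ \\
\hline
$3 \times 10^5$ & 1.2 & 0.019 & 0.74 & 0.53 & 0.70 & 1.5 & 1.4 \\
$10^6$ & 1.2 & 0.023 & 1.66 & 0.53 & 0.63 & 3.4 & 3.2 \\
$3 \times 10^6$ & 1.2 & 0.029 & 3.45 & 0.53 & 0.56 & 2.4 & 2.2 \\
$10^6$ & 1.5 & 0.017 & 2.45 & 0.48 & 0.58 & 1.9 & 1.9 \\
$10^6$ & 2.0 & 0.013 & 3.50 & 0.40 & 0.55 & 1.1 & 1.2 \\
\hline
\end{tabular}
\end{center}
\caption{Equation (\ref{YB}) for $m_\eta = 600$ GeV and $z_f = 12$, with
$\lambda_5$ chosen to maximize $D$, i.e. $w_1 = \ln(1/r)/(1-r)$.  The observed
value of $10^{10} Y_B$ is 0.87.}
\end{table}

These are leading-order analytic results; the kinetic equations have not been
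integrated numerically.  The neglected terms are of relative order $\kappa$ in
Eq.~(\ref{YB}), and at most $\sqrt\kappa$ in $Y_B^{max}$.  The least certain
input is $\gamma$.  At fixed $w_i$, however, $T_c \propto \gamma^{1/3}$ and the
best $\theta$ scales as $\gamma^{1/2}$.  Apart from a weak dependence through
$F$, this leaves $Y_B^{max} \propto \gamma^{1/6}$.  The momentum dependence of
$\gamma$ also matters little.  The sum rules keep their form if $\gamma(k)$ is
included as a weight in $X$, and $\gamma \propto 1/k$ with the same total rate
lowers $\sigma$ by about 10 percent.  Even if all corrections together cost a
factor of two, the three middle rows of Table 1 still reach the observed
asymmetry.  The first and last rows are only indicative.

There are two limitations.  Mass ratios much above 2 do not give enough
asymmetry.  Also, the reheating temperature must be several times $T_c$, i.e. of
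order $10^{10}$ GeV, so it is the scale of the new particles which is lowered,
and not that of reheating.  The lower mass has a benefit of its own \cite{cfv}.
The singlets change $m_\eta^2$ by $\sum_i G_{ii} M_i^2/4 \pi^2$ per logarithmic
interval of scale.  This is $(160~{\rm GeV})^2$ for Eq.~(\ref{example}),
whereas it exceeds $(10^6~{\rm GeV})^2$ for $M_1 = 10^{10}$ GeV.  The
dark-matter mass no longer has to be tuned against the singlet loops.

Turning to experiment, note first that the dark-matter abundance is that of the
ordinary inert doublet.  The singlets have decayed long before $\eta$ freezes
out, and the $\lambda_5$ term removes any $\eta$ asymmetry.  The observed density
is obtained, consistently with direct searches, for masses from about 550 GeV to
1 TeV and $10^{-6} \lesssim \lambda_5 \lesssim 0.2$, by a choice of the other
quartic couplings \cite{hllr,dls}.  Baryogenesis now selects a small part of this
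range.  Since $w_i \propto \lambda_5^{-3/2}$, the factor $D$ is sizable only for
$\lambda_5$ between about $10^{-2}$ and $10^{-1}$.  The neutral scalars are then
split by
\begin{equation}
m_R - m_I \simeq \frac{\lambda_5 v^2}{m_\eta} = 1.2~{\rm GeV}
\left( \frac{\lambda_5}{0.0235} \right)
\left( \frac{600~{\rm GeV}}{m_\eta} \right).
\end{equation}
This is far too large for inelastic scattering on nuclei.  If the recent
LUX-ZEPLIN high-recoil event were confirmed to be due to an inert doublet with a
splitting near 370 keV \cite{mn}, the present mechanism would be excluded.

The neutrino spectrum provides a second test.  For any Yukawa matrix satisfying
Eq.~(\ref{mnu}), the general form of Eq.~(\ref{CI}) with a complex angle $\chi$
gives $G_{11}/c_1 = m_h |\cos \chi|^2 + m_l |\sin \chi|^2$ and
$G_{22}/c_2 = m_l |\cos \chi|^2 + m_h |\sin \chi|^2$, where $m_h > m_l$ are the
two nonzero masses.  A level crossing, i.e. $G_{11} > G_{22}$, therefore requires
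$c_2/c_1 < m_h/m_l$.  For inverted ordering, this fails unless $M_1$ and $M_2$
agree to within 2 percent.  The mechanism thus needs normal ordering, with
$\sum m_\nu \simeq 0.059$ eV.  A current global fit favors this ordering at a
nominal $3.8 \sigma$, with a best-fit phase $\delta = 1.08 \pi$ \cite{fit}, close
to the value used above.

In summary, Eq.~(\ref{LY}) with two singlet fermions near $10^6$ GeV is enough
for neutrino mass, dark matter, and baryogenesis.  This is four orders of
magnitude below the bound from decays in the same model \cite{hps}, and it needs
no close degeneracy, no third singlet, and no initial abundance or charge.  The
baryon asymmetry is given by Eq.~(\ref{YB}), and the singlets which produce it
are the ones responsible for the solar and atmospheric neutrino masses.

\newpage
\baselineskip 16pt
\end{document}
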